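\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{es}[Def]{Example}
\newtheorem{as}[Def]{Assumption}
\theoremstyle{remark}
\newtheorem{obs}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lema}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{teo}[Def]{Theorem}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\renewcommand{\P}{\mathcal P}
\newcommand{\mt}{\mathfrak}
\newcommand{\bo}{\mathbf}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\wH}{\widehat H}
\DeclareMathOperator{\Lan}{Lan}
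\DeclareMathOperator{\Flat}{Flat}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mod}{Mod}

\title{Accessible categories with an arbitrary class of limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lack and Tendas characterized the accessible $\V$-categories with $\Psi$-limits, by a relaxed cocompleteness condition and by sketches, provided that the class of weights $\Psi$ has an accessible companion. We remove this proviso. For every $\Psi$ we construct an accessible colimit type for which the characterization holds, and we give an elementary one whenever $\Psi$ is a set. The proviso was a real restriction: cofiltered limits, coreflexive equalizers, fixed points of group actions, and Eilenberg--Moore objects have no companion. Over bases such as $\bo{Set}$, $\bo{Cat}$, and $\bo{SSet}$, we prove that a set of weights has a companion exactly when it is generated, up to retracts, by weights on direct categories; it then has an accessible one.
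\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The limits that an accessible category possesses are reflected in its colimits and in the sketches that present it. Completeness corresponds to cocompleteness and to limit sketches \cite{GU}. Connected limits correspond to multicolimits \cite{Die}, wide pullbacks to polycolimits and galoisian sketches \cite{Lam,Age92}, and products to weak colimits and limit/epi sketches \cite[Chapter~4]{AR}. Equalizers and certain conditional limits were studied by Lair \cite{Lair} and Ageron \cite{Age97}.

Lack and Tendas \cite{LT} found a common form for results of this kind, over any locally presentable base $\V$. They consider \emph{colimit types} $\mt C$, which prescribe for each weight a class of admissible diagrams, and write $\mt C_1^\dagger\A$ for the part of the free completion $\P^\dagger\A$ that these diagrams present. A \emph{companion} for $\Psi$ is a colimit type that commutes with $\Psi$-limits and presents every small $\Psi$-continuous $\V$-functor on a $\Psi$-complete, virtually cocomplete $\V$-category. The definitions are recalled in Section~\ref{setting}.

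\begin{teo}[{\cite[Theorems~1.5, 3.19, 3.27]{LT}}]\label{old}
Suppose that $\Psi$ has an accessible companion $\mt C$. Then, for a non-empty $\V$-category $\A$, these conditions are equivalent:
\begin{enumerate}
\item $\A$ is accessible and has $\Psi$-limits;
\item $\A$ is accessible, and diagrams in $\A$ have colimits in $\mt C_1^\dagger\A$;
\item $\A$ is equivalent to the $\V$-category of $\mt C$-models of some sketch.
\end{enumerate}
\end{teo}

In \cite{LT} companions are constructed one family at a time: for weakly sound classes, wide pullbacks, products with suitable powers, flexible limits, and powers. The later duality theorem of \cite{TenDual} assumes weak soundness. To our knowledge it has not been determined which classes have a companion, or whether the theorem can be had without one. We first show that it can.

\begin{teo}[see Theorems~\ref{exists}, \ref{main}, and \ref{tame}]\label{new}
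For every class of weights $\Psi$ there is an accessible colimit type $\mt C$, compatible with $\Psi$, for which the three conditions of Theorem~\ref{old} are equivalent.

If $\Psi$ is a set, $\mt C$ can be taken to consist of the colimits $M*X$ in which $M\colon\Cc\to\V$ is $\Psi$-continuous, $\Cc$ is $\Psi$-complete and $\alpha$-tame, and $X$ is $\alpha$-flat. Here $\alpha$ is the least regular cardinal for which $\Cc$ is $\alpha$-tame and the weights in $\Psi$ are $\alpha$-small.
\end{teo}

Tameness does not involve $\Psi$: for ordinary categories it asks only for colimits of $\mu$-chains, for some infinite regular $\mu<\alpha$. Weak soundness requires $\Psi$-continuous weights to commute with $\Psi$-limits of all diagrams. The second half of the theorem rests on the fact that, over tame categories, this is always true for \emph{flat} diagrams.

The gain comes from imposing the companion condition on accessible $\V$-categories only. One might hope to impose it in full, and so to prove that every class has a companion. This is false, and we can say exactly when it holds for sets of weights. Call $\Psi$ \emph{well-founded} if each of its members is a retract of a left Kan extension of a weight that lies in the saturation of $\Psi$ and has a direct domain.

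\begin{teo}[see Theorem~\ref{classification}]\label{class-intro}
Let $\V$ be $\bo{Set}$, $\bo{Pos}$, $\bo{Cat}$, $\bo{SSet}$, or any base satisfying Assumption~\ref{unit}. For a set of weights $\Psi$, these conditions are equivalent:
\begin{enumerate}
\item $\Psi$ has a companion;
\item $\Psi$ has an accessible companion;
\item $\Psi$ is well-founded.
\end{enumerate}
\end{teo}

Thus pullbacks, equalizers, inserters, and equifiers each have an accessible companion. Limits of towers, coreflexive equalizers, and Eilenberg--Moore objects have none, so Theorem~\ref{new} applies to them and Theorem~\ref{old} cannot. Well-foundedness is no longer sufficient for proper classes or over arbitrary bases, and we do not give a criterion for companions in those cases.

The proofs use two ideas from the study of diagram categories in $\Ind_\alpha(\Cc)$. One is the chain argument of Ulmer and Positselski \cite{Pos}. The other is the role of well-founded categories in the work of Henry \cite{Hen}, from which we take the construction $\J^{(\mathrm{Ord})}$.

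\subsection*{Outline}
Section~\ref{setting} fixes notation and lists the results that we quote. Section~\ref{results} proves Theorem~\ref{new}, and Section~\ref{existence} proves Theorem~\ref{class-intro}. Section~\ref{examples} contains examples, including two which show that the hypotheses of Theorem~\ref{class-intro} are needed.

\section{The general setting}\label{setting}

Throughout, $\V=(\V_0,\otimes,I)$ is symmetric monoidal closed and locally $\lambda$-presentable as a closed category \cite{KelStr}, and $\alpha$ denotes a regular cardinal with $\alpha\geq\lambda$. We follow \cite{Kel} for enriched category theory.

\subsection{Flatness and accessibility}
We write all weights covariantly, as $\V$-functors $M\colon\Cc\to\V$ with $\Cc$ small. The diagrams in $\V$ of which one takes $M$-weighted colimits are then the objects $X$ of $\P\Cc=[\Cc\op,\V]$, and $M*X=\int^cMc\otimes Xc$. The Yoneda embedding is $Y$. The \emph{nerve} of $H\colon\Cc\to\A$ is
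\[ \wH\colon\A\to\P\Cc,\qquad \wH A=\A(H-,A). \]
It preserves all limits that exist, and $\Lan_HM\cong M*\wH(-)$.

A $\V$-functor $\A\to\V$ is \emph{small} if it has the form $\Lan_HM$. It is then the left Kan extension of its restriction to any small full subcategory containing the image of $H$. The small $\V$-functors form $(\P^\dagger\A)\op$. One calls $\A$ \emph{virtually cocomplete} if all small weighted limits of representables $\A\to\V$ are small.

A $\V$-category is \emph{$\alpha$-small} if it has fewer than $\alpha$ objects and $\alpha$-presentable homs. A weight is $\alpha$-small if its domain is $\alpha$-small and its values are $\alpha$-presentable. A presheaf $X$ is \emph{$\alpha$-flat} if $-*X$ preserves $\alpha$-small limits. We write
\[ \Ind_\alpha(\Cc)\subseteq\Flat_\alpha(\Cc)\subseteq\P\Cc \]
for the full subcategories of conical $\alpha$-filtered colimits of representables and of $\alpha$-flat presheaves. A $\V$-category is \emph{accessible} if it is equivalent to some $\Flat_\alpha(\Cc)$. A $\V$-functor is accessible if it preserves $\alpha$-flat colimits for some $\alpha$, and a full subcategory is \emph{accessibly embedded} if it is closed under them for some $\alpha$. We use the following standard facts.

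\begin{enumerate}
\item[(A)] $\Flat_\alpha(\Cc)$ is closed in $\P\Cc$ under $\alpha$-flat colimits. If $\A$ is accessible, then so is the ordinary category $\A_0$, a $\V$-functor $\A\to\V$ is small exactly when it is accessible, and $\A$ is virtually cocomplete \cite[Sections~3 and~4]{LTvirt}.
\item[(B)] The models of a sketch on $\B$ form an accessible, accessibly embedded subcategory of $[\B,\V]$. Accessible $\V$-categories and accessible $\V$-functors are stable under small products and under pullbacks of isofibrations \cite{BQR}, \cite[Sections~4 and~5]{LTvirt}.
\item[(C)] In $\K=\P\Cc$ the enriched and ordinary notions of $\alpha$-presentability agree, and the $\alpha$-presentable objects form the closure $\K_\alpha$ of the representables under $\alpha$-small colimits \cite{KelStr}. If $\J$ is $\alpha$-small, an object of $[\J,\K]$ is $\alpha$-presentable exactly when its values are. (Homs in $[\J,\K]$ are $\alpha$-small ends, and the right adjoints of the evaluations preserve $\alpha$-filtered colimits.)
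\item[(D)] Let $\mathcal G$ be a set of $\alpha$-presentable objects in a locally $\alpha$-presentable category. An object $X$ is an $\alpha$-filtered colimit of objects of $\mathcal G$ exactly when every map to $X$ from an $\alpha$-presentable object factors through an object of $\mathcal G$ \cite[Proposition~1.2]{Pos}.
\end{enumerate}

\subsection{Colimit types}
The notions in this subsection are those of \cite[Section~3]{LT}. A \emph{colimit type} $\mt C$ assigns to each weight $M\colon\Cc\to\V$ a full replete subcategory $\mt C_M\subseteq\P\Cc$. It is \emph{accessible} if each non-empty $\mt C_M$ is accessible and accessibly embedded. The full subcategory $\mt C_1^\dagger\A\subseteq\P^\dagger\A$ consists of the representables and of those $\Lan_HM$ for which $\wH$ takes values in $\mt C_M$.

The colimit type $\mt C$ is \emph{compatible} with $\Psi$ if it satisfies (I) below, and is a \emph{companion} for $\Psi$ if it satisfies (I) and (II).
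\begin{enumerate}
\item[(I)] Each non-empty $\mt C_M$ is closed in $\P\Cc$ under $\Psi$-limits, and $M*-\colon\mt C_M\to\V$ preserves them.
\item[(II)] If $\A$ is $\Psi$-complete and virtually cocomplete, then $\mt C_1^\dagger\A$ contains every small $\Psi$-continuous $\A\to\V$.
\end{enumerate}

One says that $\A$ is \emph{$\mt C$-virtually cocomplete} if all small weighted limits of representables $\A\to\V$ lie in $\mt C_1^\dagger\A$. Equivalently, diagrams in $\A$ have colimits in $\mt C_1^\dagger\A$. A full subcategory $\A\subseteq\K$ is \emph{$\mt C$-virtually reflective} if $\K(G,-)|_\A$ lies in $\mt C_1^\dagger\A$ for all $G\in\K$. A \emph{$\mt C$-model} of a sketch $\mathcal S$ on $\B$ is a model $T\colon\B\to\V$ such that $TD\in\mt C_M$ for each specified cocylinder $M\to\B(D-,B)$. These form the $\V$-category $\Mod_{\mt C}(\mathcal S)$.

Finally, a small $F\colon\A\to\V$ is \emph{$\Psi$-precontinuous} if $F*-$ preserves $\Psi$-limits of representable presheaves on $\A$. We quote three results of \cite{LT}, none of which assumes a companion.

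\begin{prop}[{\cite[Proposition~3.9, Theorem~2.14, Proposition~2.12]{LT}}]\label{quoted}\leavevmode
\begin{enumerate}
\item[(a)] If $\mt C$ is compatible with $\Psi$, every object of $\mt C_1^\dagger\A$ is $\Psi$-precontinuous.
\item[(b)] Each of the following is equivalent to $\A$ being accessible and $\Psi$-complete:
\begin{itemize}
\item $\A$ is accessible and the $\Psi$-precontinuous $\V$-functors form a cocomplete full subcategory of $\P^\dagger\A$;
\item $\A$ is accessible and all small weighted limits of representables $\A\to\V$ are $\Psi$-precontinuous;
\item $\A$ is accessibly embedded in a presheaf $\V$-category $\K$, with each $\K(G,-)|_\A$ being $\Psi$-precontinuous.
\end{itemize}
For such $\A$, the $\Psi$-precontinuous $\V$-functors are the small $\Psi$-continuous ones.
\item[(c)] Let $\A$ be accessible and accessibly embedded in an accessible $\K$. There is a regular $\gamma$ such that $L\in\K$ lies in $\A$ exactly when
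\[ \K(G,-)|_\A*\K(-,L)|_\A\longrightarrow\K(G,L) \]
is invertible for all $G\in\K_\gamma$.
\end{enumerate}
\end{prop}

\section{Main results}\label{results}

\subsection{Weak companions}

\begin{Def}
A \emph{weak companion} for $\Psi$ is a colimit type $\mt C$ satisfying (I) and:
\begin{enumerate}
\item[(II$'$)] if $\A$ is $\Psi$-complete and accessible, then $\mt C_1^\dagger\A$ contains every small $\Psi$-continuous $\A\to\V$.
\end{enumerate}
\end{Def}

By (A), every companion is a weak companion.

\begin{Def}
A weight $M\colon\Cc\to\V$ is \emph{$\Psi$-exact at $\alpha$} if $\Flat_\alpha(\Cc)$ is closed in $\P\Cc$ under $\Psi$-limits and $M*-\colon\Flat_\alpha(\Cc)\to\V$ preserves them. The colimit type $\mt E^\Psi$ is given by
\[ \mt E^\Psi_M=\Flat_\alpha(\Cc)\quad\text{for the least $\alpha$ at which $M$ is $\Psi$-exact,} \]
and by $\mt E^\Psi_M=\emptyset$ if there is no such $\alpha$.
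\end{Def}

\begin{Def}
A small $\V$-category $\Cc$ is \emph{$\alpha$-tame} if $\Flat_\alpha(\Cc)=\Ind_\alpha(\Cc)$ and, for some infinite regular $\mu<\alpha$, it has conical colimits of $\mu$-chains.
\end{Def}

The first condition is automatic over $\bo{Set}$, $\bo{Cat}$, and $\bo{SSet}$; see Lemma~\ref{flat=ind}. The next lemma is a form of raising the index of accessibility.

\begin{lema}\label{raise}
Let $\A$ be accessible, let $\Psi_0$ be a set of weights such that $\A$ is $\Psi_0$-complete, and let $\mathcal G$ be a set of objects of $\A$. There are an $\alpha$ and a small full subcategory $H\colon\Cc\to\A$ containing $\mathcal G$ such that:
\begin{enumerate}
\item $\wH$ induces an equivalence $\A\simeq\Flat_\alpha(\Cc)$;
\item $\Cc$ is $\alpha$-tame and closed under $\Psi_0$-limits, and the weights in $\Psi_0$ are $\alpha$-small.
\end{enumerate}
\end{lema}

\begin{proof}
We may suppose that $\A=\Flat_\mu(\D)\subseteq\K=\P\D$. The inclusion is a nerve, so $\A$ is closed in $\K$ under $\Psi_0$-limits. The inclusion $\A_0\to\K_0$ is an accessible functor between accessible categories, and so is $\{N,-\}\colon[\J,\K]_0\to\K_0$ for each $N\colon\J\to\V$ in $\Psi_0$. By the uniformization theorem \cite[2.19]{AR}, there are arbitrarily large $\alpha$ for which $\A_0$ is $\alpha$-accessible and all these functors preserve $\alpha$-presentable objects. Choose such an $\alpha>\mu$, with $\mathcal G\subseteq\K_\alpha$ and all weights in $\Psi_0$ being $\alpha$-small. Let $\Cc$ be a small full subcategory of $\A\cap\K_\alpha$ that contains $\mathcal G$ and meets every isomorphism class.

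By (C), $\Cc$ is closed under $\Psi_0$-limits. It is closed under colimits of $\mu$-chains, since these are both $\mu$-filtered and $\alpha$-small.

By (C) again, $\K(c,-)$ preserves $\alpha$-flat colimits for $c\in\Cc$. Since $\A$ is closed in $\K$ under these, $\wH$ preserves them. Each $A\in\A$ is an $\alpha$-filtered colimit of objects $c_i\in\Cc$. So $\wH A$ is the colimit of the $Yc_i$ and lies in $\Ind_\alpha(\Cc)$, and
\[ \A(A,A')\cong\textstyle\lim_i\A(c_i,A')\cong\P\Cc(\wH A,\wH A'). \]
Finally, an $\alpha$-flat $X$ satisfies $X\cong X*\wH H\cong\wH(X*H)$. This proves (1) and the equality $\Flat_\alpha(\Cc)=\Ind_\alpha(\Cc)$.
\end{proof}

\begin{teo}\label{exists}
For every class of weights $\Psi$, the colimit type $\mt E^\Psi$ is an accessible weak companion.
\end{teo}

\begin{proof}
Condition (I) holds by definition, and accessibility holds by (A). Let $\A$ be accessible and $\Psi$-complete, and let $F\colon\A\to\V$ be small and $\Psi$-continuous. Apply Lemma~\ref{raise} with $\Psi_0=\emptyset$ and with $\mathcal G$ large enough that $F\cong\Lan_HM$, where $M=FH$.

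The equivalence $\wH\colon\A\simeq\Flat_\alpha(\Cc)$ sends limits in $\A$ to limits in $\P\Cc$, and identifies $F$ with $M*-$. Hence $M$ is $\Psi$-exact at $\alpha$. So $\mt E^\Psi_M=\Flat_{\alpha'}(\Cc)$ for some $\alpha'\leq\alpha$, and this contains $\Flat_\alpha(\Cc)$. Thus $F\in(\mt E^\Psi)_1^\dagger\A$.
\end{proof}

\subsection{The characterization theorem}
We now check that the arguments of \cite[Section~3]{LT} need only a weak companion. The sketch below is that of \cite[Proposition~3.22]{LT}.

\begin{teo}\label{main}
Let $\Psi$ be any class of weights, and let $\mt C$ be $\mt E^\Psi$ or any other accessible weak companion for $\Psi$. For a non-empty $\V$-category $\A$, these conditions are equivalent:
\begin{enumerate}
\item $\A$ is accessible and $\Psi$-complete;
\item $\A$ is accessible and $\mt C_1^\dagger\A$ is cocomplete;
\item $\A$ is accessible and $\mt C$-virtually cocomplete;
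\item $\A$ is accessibly embedded and $\mt C$-virtually reflective in a presheaf $\V$-category;
\item $\A\simeq\Mod_{\mt C}(\mathcal S)$ for some sketch $\mathcal S$.
\end{enumerate}
\end{teo}

\begin{proof}
Assume (1). By (II$'$) and Proposition~\ref{quoted}(a,b), the objects of $\mt C_1^\dagger\A$ are precisely the $\Psi$-precontinuous $\V$-functors. Proposition~\ref{quoted}(b) then gives (2) and (4). Clearly (2) implies (3), and each of (3) and (4) implies (1) by Proposition~\ref{quoted}(a,b).

$(5)\Rightarrow(1)$. Let $M_i\colon\Cc_i\to\V$ be the weights of the cocylinders of $\mathcal S$. Restriction to their diagrams is an accessible $\V$-functor $\Mod(\mathcal S)\to\prod_i\P\Cc_i$. The pullback along it of the isofibration $\prod_i\mt C_{M_i}\to\prod_i\P\Cc_i$ is $\Mod_{\mt C}(\mathcal S)$. Each $\mt C_{M_i}$ is non-empty because $\A$ is, so this pullback is accessible by (B). By (I), a pointwise $\Psi$-limit of $\mt C$-models is a $\mt C$-model.

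$(1)\Rightarrow(5)$. Embed $\A$ in $\K=\P\Cc$ as in (4), and take $\gamma$ as in Proposition~\ref{quoted}(c). For each $G\in\K_\gamma$, the $\V$-functor $\K(G,-)|_\A$ is either represented by some $A_G$, or has the form $\Lan_{H_G}M_G$ with $\wH_G$ taking values in $\mt C_{M_G}$. Let $\B\op\subseteq\K$ be a small full subcategory containing the representables, representatives for $\K_\gamma$, the $A_G$, and the images of the $H_G$.

As cylinders in $\B$, take first those expressing each object of $\B\op$ as its canonical colimit of representables. The assignment $L\mapsto T_L=\K(-,L)|_\B$ is an equivalence from $\K$ to the models of these cylinders. Now add, for each $G$ of the first kind, the cylinder saying that the unit $G\to A_G$ is inverted. For each $G$ of the second kind add the cocylinder
\[ M_G\longrightarrow\K(G,H_G-)=\B(H_G-,G). \]
In both cases $T_L$ satisfies the added condition exactly when the map in Proposition~\ref{quoted}(c) is invertible. So the models of the sketch are the $T_L$ with $L\in\A$. They are all $\mt C$-models, since $\wH_GL\in\mt C_{M_G}$.
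\end{proof}

\begin{obs}
Non-emptiness is used only in $(5)\Rightarrow(1)$, and it is needed there. A sketch that mentions a weight $M$ with $\mt C_M=\emptyset$ has no $\mt C$-models, even if $\Psi$ demands a terminal object.
\end{obs}

Condition (II$'$) is exactly what is needed for the relative form of the theorem, which appears in \cite[Theorem~3.18]{LT}.

\begin{prop}
A colimit type $\mt C$ compatible with $\Psi$ is a weak companion if and only if every accessible, accessibly embedded subcategory of a presheaf $\V$-category that is closed under $\Psi$-limits is $\mt C$-virtually reflective.
\end{prop}

\begin{proof}
For such a subcategory $\A\subseteq\K$, each $\K(G,-)|_\A$ is $\Psi$-continuous and accessible, hence small. This gives one direction.

Conversely, let $\A$ and $F$ be as in (II$'$), and write $F\cong\Lan_HM$ as in the proof of Theorem~\ref{exists}. Let $\D\subseteq[\Cc,\V]$ consist of $M$ and the representables, with Yoneda embedding $Z\colon\Cc\op\to\D$. Then $E=\Lan_Z\circ\wH\colon\A\to[\D,\V]$ is fully faithful and accessible. Its components are $F$ and the $\A(Hc,-)$, so it is $\Psi$-continuous. By hypothesis, $F\cong[\D,\V](\D(M,-),E-)$ lies in $\mt C_1^\dagger\A$.
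\end{proof}

\subsection{Sets of weights}
The definition of $\mt E^\Psi$ refers to limits of arbitrary flat presheaves. When $\Psi$ is a set, it is enough to look at limits in $\Cc$ itself.

\begin{Def}
A small $\V$-category $\J$ is \emph{direct} if each unit $I\to\J(j,j)$ is invertible and the objects can be well-ordered so that $\J(i,j)$ is initial whenever $i>j$.
\end{Def}

For $\V=\bo{Set}$, case (a) of the next lemma is contained in \cite[Theorem~1.3]{Hen}, and case (b) in \cite[Theorem~6.1]{Pos}, which goes back to Ulmer.

\begin{lema}\label{diagrams}
Let $\Cc$ be small, $\J$ be $\alpha$-small, and $X\colon\J\to\Ind_\alpha(\Cc)$ be a $\V$-functor. Suppose that either
\begin{enumerate}
\item[(a)] $\J$ is direct, or
\item[(b)] $\Cc$ has conical colimits of $\mu$-chains for some infinite regular $\mu<\alpha$.
\end{enumerate}
Then $X$ is an $\alpha$-filtered colimit in $[\J,\P\Cc]$ of diagrams $YD$ with $D\colon\J\to\Cc$.
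\end{lema}

\begin{proof}
The $YD$ are $\alpha$-presentable by (C). By (D), it suffices to factor through some $YD$ each map $P\to X$ with $P$ being $\alpha$-presentable.

(a) For a diagram $Z$ defined on the objects below $j$, put $L_jZ=\int^{i<j}\J(i,j)\cdot Zi$. This is an $\alpha$-small colimit. To extend $Z$ to $j$ is to give a map $L_jZ\to Zj$, and to extend a natural transformation is to give a component at $j$ that commutes with these maps.

Suppose that $P\to YD\to X$ has been constructed below $j$. The pushout of $Pj\leftarrow L_jP\to L_j(YD)$ is $\alpha$-presentable and has an induced map to $Xj$. This map factors through a representable, which we take as $YDj$. The factorization is thereby extended to $j$, and we conclude by transfinite recursion.

(b) We build a chain $(P_\xi)_{\xi\leq\mu}$ of $\alpha$-presentable diagrams over $X$, starting from $P_0=P$ and taking colimits at limit ordinals. Given $P_\xi$, factor each $P_\xi j\to Xj$ through a representable $Yc_{\xi,j}$. Now $X$ is an $\alpha$-filtered colimit of $\alpha$-presentable diagrams, the objects $P_\xi j$ and $Yc_{\xi,j}$ are $\alpha$-presentable, and there are fewer than $\alpha$ of them. So $P_\xi\to X$ factors through an $\alpha$-presentable $P_{\xi+1}$ in such a way that each $P_\xi j\to P_{\xi+1}j$ factors through $Yc_{\xi,j}$.

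It follows that $P_\mu j$ is the colimit of a $\mu$-chain $(Yc_{\xi,j})_\xi$. Let $Dj$ be the colimit of $(c_{\xi,j})_\xi$ in $\Cc$, and let $e_j\colon P_\mu j\to YDj$ be the comparison. Then $\P\Cc(e_j,Z)$ is invertible for representable $Z$. Hence $D$ extends uniquely to a $\V$-functor making $e\colon P_\mu\to YD$ natural. The domain and codomain of $e_j$ are $\alpha$-presentable, so $\P\Cc(e_j,Z)$ is invertible for all $Z\in\Ind_\alpha(\Cc)$. Taking ends, $[\J,\P\Cc](e,X)$ is invertible, and so $P_\mu\to X$ factors through $YD$.
\end{proof}

\begin{cor}\label{commute}
In either case of Lemma~\ref{diagrams}, let $N\colon\J\to\V$ be $\alpha$-small. Suppose that $\Cc$ has $N$-limits and that $M\colon\Cc\to\V$ preserves them. Then $\{N,X\}\in\Ind_\alpha(\Cc)$, and the comparison $M*\{N,X\}\to\{N,M*X\}$ is invertible.
\end{cor}

\begin{proof}
The functor $\{N,-\}$ preserves $\alpha$-filtered colimits and $\{N,YD\}\cong Y\{N,D\}$, which gives the first claim. The comparison is natural in $X$, and both of its sides preserve $\alpha$-filtered colimits. At $YD$ it is the isomorphism $M\{N,D\}\to\{N,MD\}$.
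\end{proof}

\begin{Def}
Let $\Psi$ be a set of weights. Suppose that $\Cc$ is $\Psi$-complete and $M\colon\Cc\to\V$ is $\Psi$-continuous. If there is an $\alpha$ such that $\Cc$ is $\alpha$-tame and the weights in $\Psi$ are $\alpha$-small, put $\mt T^\Psi_M=\Flat_\alpha(\Cc)$ for the least such $\alpha$. In all other cases put $\mt T^\Psi_M=\emptyset$.
\end{Def}

\begin{teo}\label{tame}
For every set of weights $\Psi$, the colimit type $\mt T^\Psi$ is an accessible weak companion.
\end{teo}

\begin{proof}
Accessibility follows from (A), and (I) from Corollary~\ref{commute}. Given $\A$ and $F$ as in (II$'$), apply Lemma~\ref{raise} with $\Psi_0=\Psi$ and with $\mathcal G$ large enough that $F\cong\Lan_H(FH)$. Then $\Cc$ is $\Psi$-complete and $\alpha$-tame, and $FH$ is $\Psi$-continuous. So $\mt T^\Psi_{FH}$ contains $\Flat_\alpha(\Cc)$, in which $\wH$ takes its values.
\end{proof}

\section{Existence of companions}\label{existence}

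\begin{as}\label{unit}
In this section we assume that, for all $M\colon\Cc\to\V$ and $X\in\P\Cc$, every map $I\to M*X$ has the form
\[ I\cong I\otimes I\xrightarrow{\ m\otimes x\ }Mc\otimes Xc\longrightarrow M*X \]
for some $c\in\Cc$, $m\colon I\to Mc$, and $x\colon I\to Xc$.
\end{as}

This property comes from \cite[Section~3]{LTflat}, where it is verified for $\bo{Set}$, $\bo{Pos}$, $\bo{Cat}$, $\bo{Gpd}$, $\bo{SSet}$, and other bases. The following consequence is essentially there too.

\begin{lema}\label{flat=ind}
A presheaf $X\in\P\Cc$ lies in $\Ind_\alpha(\Cc)$ if and only if it is $\alpha$-flat, if and only if the composition map
\[ \P\Cc(P,Y-)*X\longrightarrow\P\Cc(P,X) \]
is invertible for all $\alpha$-presentable $P$. If idempotents split in $\Cc$, then $\Cc$ is accessible.
\end{lema}

\begin{proof}
The displayed map is invertible for representable $P$. If $X$ is $\alpha$-flat, both sides turn $\alpha$-small colimits in $P$ into limits, so the map is invertible for all $\alpha$-presentable $P$. If it is invertible for all these $P$, then Assumption~\ref{unit} says that each $P\to X$ factors through a representable, and $X\in\Ind_\alpha(\Cc)$ by (D).

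A Cauchy presheaf is $\alpha$-flat for all $\alpha$ and $\alpha$-presentable for some $\alpha$, so it is a retract of a representable. Hence $\Cc$ is Cauchy complete if its idempotents split. Small Cauchy complete $\V$-categories are accessible by \cite[Theorem~3.7]{TenCont}.
\end{proof}

\begin{Def}
A class $\Psi$ is \emph{well-founded} if each $N\colon\J\to\V$ in $\Psi$ is a retract of some $\Lan_qP$, where $q\colon\D\to\J$ has direct domain and $P$ lies in the closure of the representables in $[\D,\V]$ under $\Psi$-colimits.
\end{Def}

Such a $P$ belongs to the saturation of $\Psi$: every $\Psi$-complete $\V$-category has $P$-limits, and $\Psi$-continuous $\V$-functors preserve them \cite{AK}. Any class of weights with direct domains is well-founded.

\subsection{A test category}
Fix a class $\Psi$ and a weight $N\colon\J\to\V$ in it. Let $\B=\J^{(\mathrm{Ord})}$ be the following enriched form of the construction in \cite[Section~3]{Hen}. Its objects are the pairs $(j,\xi)$ with $j\in\J$ and $\xi$ an ordinal, called the \emph{level}. Its homs are
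\[ \B((i,\xi),(j,\eta))=\begin{cases}\J(i,j)&\text{if }\xi<\eta,\\ I&\text{if }(i,\xi)=(j,\eta),\\ 0&\text{otherwise,}\end{cases} \]
with composition inherited from $\J$. There is a projection $q\colon\B\to\J$. For $\xi\leq\eta$, the identity of $j$ gives an arrow $t\colon(j,\xi)\to(j,\eta)$. For a set $S$ of ordinals, the objects with level in $S$ form a direct full subcategory $\B_S$.

Say that $Q\colon\B\to\V$ is \emph{constant from $\sigma$} if it inverts every $t\colon(j,\xi)\to(j,\eta)$ with $\sigma\leq\xi\leq\eta$. This property is stable under pointwise limits and colimits. It holds for $Nq$, and for the representables $\B(b,-)$ with $b$ of level less than $\sigma$.

For a class $S$ of ordinals, let $\X_S\subseteq\P(\B\op)$ be the closure under $\Psi$-colimits of the $\B(b,-)$ with $b$ of level in $S$. Put $\X=\X_{\mathrm{Ord}}$. Our test category is $\A=\X\op$, the free $\Psi$-completion of $\B$. We shall assume:
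\begin{enumerate}
\item[($\dagger$)] $\X_S$ is essentially small when $S$ is a set; and there is an $\alpha$ such that, for every $S$, each object of $\X_S$ lies in $\X_{S'}$ for some $S'\subseteq S$ of cardinality less than $\alpha$.
\end{enumerate}
This holds when $\Psi$ is a set, for any $\alpha$ making its members $\alpha$-small. It also holds when the representables are closed under $\Psi$-colimits.

\begin{lema}\label{test}
Assume $(\dagger)$. If $Q\colon\B\to\V$ is constant from some $\sigma$, then
\[ F_Q=[\B,\V](-,Q)\colon\A\longrightarrow\V \]
is small and $\Psi$-continuous. Moreover $\A$ is virtually cocomplete.
\end{lema}

\begin{proof}
The $\Psi$-continuity is clear. Let $P\in\X$. We first construct, for each ordinal $\tau$, an object $P_\tau\in\X_{\tau+\alpha}$ and a map $u_\tau\colon P\to P_\tau$ which is inverted by $F_R$ whenever $R$ is constant from $\tau$.

By $(\dagger)$ we have $P\cong\Lan_kP'$, where $k\colon\B_S\to\B$ is the inclusion, $|S|<\alpha$, and $P'$ lies in the closure of the representables under $\Psi$-colimits. Let $\rho\colon S\to\tau+\alpha$ fix the elements below $\tau$ and list the others in order as $\tau,\tau+1,\dots$. Then $\rho$ is strictly increasing and $\rho\xi\leq\xi$. So $r(j,\xi)=(j,\rho\xi)$ defines a $\V$-functor $r\colon\B_S\to\B$, and the arrows $t$ form a natural transformation $r\to k$. Put $P_\tau=\Lan_rP'$, and let $u_\tau\colon\Lan_kP'\to\Lan_rP'$ be induced by $t$. Then $F_Ru_\tau$ is the map
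\[ [\B_S,\V](P',Rr)\longrightarrow[\B_S,\V](P',Rk) \]
induced by $Rt$. The components of $t$ are identities at levels below $\tau$, and otherwise run between levels at least $\tau$. So $Rt$ is invertible if $R$ is constant from $\tau$, as required.

Now fix a regular $\theta>\alpha,\sigma$, independently of $P$, and let $H\colon\X_\theta\op\to\A$ be the inclusion. Let $\tau$ range over the ordinals $\alpha\cdot\iota$ with $\iota<\theta$. These are cofinal in $\theta$, and $P_\tau\in\X_\theta$. If $\tau<\tau'$ then $P_\tau$ is constant from $\tau'$, so $u_\tau$ factors uniquely through $u_{\tau'}$. Thus the $P_\tau$ form a chain in $\A$, with a cocone to $P$.

If $R$ is constant from some ordinal below $\theta$, then $F_R$ inverts all sufficiently late legs of this cocone, and so sends it to a colimit. This applies to $R=Q$. By $(\dagger)$ it also applies to every $R\in\X_\theta$, for which $F_R=\A(R,-)$. So $\wH$ sends the cocone to a colimit as well. The counit $F_QH*\wH(-)\to F_Q$ is invertible at each $P_\tau$, and therefore at $P$. Hence $F_Q\cong\Lan_H(F_QH)$ is small.

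Finally, a small limit of representables $F_R$ is $F_Q$, where $Q$ is the corresponding pointwise limit of the $R$. This $Q$ is constant from some ordinal, so $F_Q$ is small.
\end{proof}

\begin{prop}\label{necessary}
Assume $(\dagger)$. If $\Psi$ has a companion, then $N$ is a retract of $\Lan_qP$ for some $P\in\X$.
\end{prop}

\begin{proof}
By Lemma~\ref{test}, condition (II) applies to $F_{Nq}\colon\A\to\V$. Together with (I), it gives $H\colon\Cc\to\A$ and $M\colon\Cc\to\V$ with $F_{Nq}\cong M*\wH(-)$, such that $M*-$ preserves the $N$-limit of every diagram whose values are isomorphic to values of $\wH$. (If $F_{Nq}$ is representable, take $\Cc$ to be the unit $\V$-category and $M=I$.) Write $P_c\in\X$ for $Hc$. Evaluating the isomorphism at the representables $\B(b,-)$ gives
\begin{equation}\label{Nq}
Nq\cong\int^cMc\cdot P_c .
\end{equation}

Write $q_!=\Lan_q\colon\P(\B\op)\to[\J,\V]$, and choose $\eta$ such that every $P_c$ lies in $\X_\eta$. The unit $R(j,\eta)\to(q_!R)j$ is invertible when $R$ is a representable of level less than $\eta$, and hence when $R$ is an iterated colimit of these. So it is invertible for each $P_c$ and, by \eqref{Nq}, for $Nq$. The triangle identity then shows that the counit $q_!(Nq)\to N$ is invertible.

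Define $X\colon\J\to\P\Cc$ by $(Xj)c=(q_!P_c)j$. Then
\[ (Xj)c\cong P_c(j,\eta)\cong\A\bigl(Hc,\B((j,\eta),-)\bigr) \]
naturally in $c$, so each $Xj$ is isomorphic to a value of $\wH$. Therefore
\[ M*\{N,X\}\longrightarrow\{N,M*X\} \]
is invertible. Applying $q_!$ to \eqref{Nq} gives an isomorphism $\varphi\colon N\cong q_!(Nq)\cong M*X$, which is a map $I\to\{N,M*X\}$. It lifts to a map $I\to M*\{N,X\}$.

Since $\{N,X\}c=[\J,\V](N,q_!P_c)$, Assumption~\ref{unit} provides $c\in\Cc$, $m\colon I\to Mc$, and $s\colon N\to q_!P_c$ such that $\varphi$ is the composite
\[ N\xrightarrow{\ s\ }q_!P_c\xrightarrow{\ m\cdot 1\ }Mc\cdot q_!P_c\longrightarrow M*X. \]
As $\varphi$ is invertible, $N$ is a retract of $q_!P_c$.
\end{proof}

\subsection{The classification}

\begin{teo}\label{classification}
Under Assumption~\ref{unit}, these conditions on a set of weights $\Psi$ are equivalent:
\begin{enumerate}
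\item $\Psi$ has a companion;
\item $\Psi$ has an accessible companion;
\item $\Psi$ is well-founded;
\item there is an $\alpha$ such that every $\Psi$-continuous weight $M\colon\Cc\to\V$ with $\Psi$-complete domain is $\Psi$-exact at $\alpha$.
\end{enumerate}
When they hold, an accessible companion is given by $\mt C_M=\Flat_\alpha(\Cc)$ for the weights in (4), and $\mt C_M=\emptyset$ otherwise. If $\Psi$ contains the weight for splitting idempotents, they are also equivalent to:
\begin{enumerate}
\item[(5)] for some $\alpha$, there is a weak companion for $\Psi$ all of whose components are closed under $\alpha$-filtered colimits.
\end{enumerate}
\end{teo}

\begin{proof}
$(2)\Rightarrow(1)$ is trivial.

$(1)\Rightarrow(3)$. Apply Proposition~\ref{necessary} to each $N\in\Psi$. The resulting $P\in\X$ is the left Kan extension of a weight on some direct $\B_S$, and that weight lies in the closure of the representables under $\Psi$-colimits.

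$(3)\Rightarrow(4)$. Exhibit each $N\in\Psi$ as a retract of some $\Lan_qP$ as in the definition, and choose $\alpha$ so that all these $P$ are $\alpha$-small. Let $M\colon\Cc\to\V$ be as in (4), let $N\colon\J\to\V$ be in $\Psi$, and let $X\colon\J\to\Flat_\alpha(\Cc)=\Ind_\alpha(\Cc)$. Now $\Cc$ has $P$-limits and $M$ preserves them. By Corollary~\ref{commute}, in case (a), the limit $\{\Lan_qP,X\}\cong\{P,Xq\}$ is $\alpha$-flat and is preserved by $M*-$. Both properties pass to retracts of the weight, and so hold for $\{N,X\}$.

$(4)\Rightarrow(2)$. The colimit type $\mt C$ in the statement is accessible and satisfies (I). Let $\A$ be $\Psi$-complete and virtually cocomplete, and let $F\colon\A\to\V$ be small and $\Psi$-continuous. For a small full subcategory $H\colon\Cc\to\A$ and $P\in\P\Cc$, the $\V$-functor $G_P=\P\Cc(P,\wH-)$ is a limit of representables, hence small.

Choose a regular $\theta\geq\alpha$ such that the weights in $\Psi$ are $\theta$-small. We can then choose an increasing chain $(\Cc_\xi)_{\xi<\theta}$ of small full subcategories of $\A$ such that:
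\begin{itemize}
\item $F$ is left Kan extended from the first of them;
\item $\Cc_{\xi+1}$ contains a $\Psi$-limit of each diagram in $\Cc_\xi$;
\item $G_P$ is left Kan extended from $\Cc_{\xi+1}$, for each $\alpha$-presentable $P\in\P\Cc_\xi$.
\end{itemize}
Let $H\colon\Cc\to\A$ be the union. It is closed under $\Psi$-limits, $FH$ is $\Psi$-continuous, and $F\cong\Lan_H(FH)$. By (C), each $\alpha$-presentable $P\in\P\Cc$ is the left Kan extension of an $\alpha$-presentable presheaf $P'$ on some $\Cc_\xi$, and then $G_P\cong G_{P'}$. So $G_P\cong\Lan_H(G_PH)$, which says that
\[ \P\Cc(P,Y-)*\wH A\longrightarrow\P\Cc(P,\wH A) \]
is invertible for all $A$. By Lemma~\ref{flat=ind}, each $\wH A$ is $\alpha$-flat. Thus $F\in\mt C_1^\dagger\A$. The same $\mt C$ proves $(4)\Rightarrow(5)$.

$(5)\Rightarrow(4)$. Let $\mt C$ and $\alpha$ be as in (5), and let $\Cc$ be small and $\Psi$-complete. Idempotents split in $\Cc$, so $\Cc$ is accessible by Lemma~\ref{flat=ind}. If $\Cc$ is empty, then so is $\Ind_\alpha(\Cc)$ and no weight in $\Psi$ has empty domain, so there is nothing to prove. Suppose then that $\Cc$ is non-empty, and let $N\colon\J\to\V$ be in $\Psi$ and $X\colon\J\to\Ind_\alpha(\Cc)$.

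We claim that $M*-$ preserves $\{N,X\}$ for every $\Psi$-continuous $M\colon\Cc\to\V$. This is clear if $M$ is representable. Otherwise (II$'$) gives $M\cong\Lan_HM'$, for some $H\colon\Cc'\to\Cc$ such that restriction $H^*\colon\P\Cc\to\P\Cc'$ sends representables into $\mt C_{M'}$. Being cocontinuous, $H^*$ sends all of $\Ind_\alpha(\Cc)$ into $\mt C_{M'}$. It is also continuous, and $M*-\cong M'*H^*(-)$, so the claim follows from (I).

Apply the claim to $M=\P\Cc(P,Y-)$ with $P$ being $\alpha$-presentable. This gives
\[ M*\{N,X\}\cong\{N,M*X\}\cong\{N,\P\Cc(P,X-)\}\cong\P\Cc(P,\{N,X\}), \]
and the composite is the map of Lemma~\ref{flat=ind}. So $\{N,X\}$ is $\alpha$-flat, and (4) holds.
\end{proof}

Condition (5) shows that the obstruction to having a companion is already visible among accessible $\V$-categories. When it fails, the cardinals used in defining $\mt E^\Psi$ and $\mt T^\Psi$ cannot be bounded independently of the weight.

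\section{Examples}\label{examples}

\subsection{Direct shapes}
By Theorem~\ref{classification}, under Assumption~\ref{unit} every set of weights with direct domains has an accessible companion. This covers any selection from pullbacks, equalizers, kernel pairs, and products or wide pullbacks of bounded size. For $\V=\bo{Cat}$ one may also select from inserters, equifiers, inverters, and comma objects.

For ordinary conical limits the companion can be made conical.

\begin{prop}
Let $\V=\bo{Set}$ and let $\Psi$ be a set of $\alpha$-small direct categories. If $M=\Delta1$ on a small $\Psi$-complete category $\D$, let $\mt G_M\subseteq\P\D$ consist of the coproducts of $\alpha$-flat presheaves. For other weights let $\mt G_M=\emptyset$. Then $\mt G$ is an accessible companion for $\Psi$.
\end{prop}

\begin{proof}
A presheaf lies in $\mt G_{\Delta1}$ when each component of its category of elements is $\alpha$-filtered. Equivalently, every diagram of elements indexed by a connected graph of size less than $\alpha$ has a cocone. This is a small cone-injectivity condition with $\alpha$-presentable domains. So $\mt G_{\Delta1}$ is closed under $\alpha$-filtered colimits and is accessible \cite[Chapter~4]{AR}.

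The functor $\Delta1*-$ is $\pi_0$. Let $X\colon\J\to\mt G_{\Delta1}$ with $\J\in\Psi$. Then $\lim X$ is the coproduct, over the compatible families $(k_j)\in\lim\pi_0X$, of the limits of the components $k_j$ of the $Xj$. Each of these limits is $\alpha$-flat by Corollary~\ref{commute}, hence connected. This proves (I).

For (II), the proof of Theorem~\ref{classification} gives $F\cong\Lan_HM$ with $\Cc$ being $\Psi$-complete, $M$ being $\Psi$-continuous, and each $\wH A$ in $\Ind_\alpha(\Cc)$. The category $\D$ of elements of $M$, with projection $\pi\colon\D\to\Cc$, is $\Psi$-complete, and $F\cong\Lan_{H\pi}\Delta1$. Restriction along $\pi$ sends $Yc$ to $\sum_{m\in Mc}Y(c,m)$. It therefore sends each $\wH A$ into $\mt G_{\Delta1}$.
\end{proof}

When $\D$ is a groupoid, the objects of $\mt G_{\Delta1}$ are the free actions. These are the diagrams used for wide pullbacks in \cite[Section~4.2]{LT}.

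\subsection{Classes without a companion}
Theorem~\ref{main} holds for all the classes in this subsection. Recall that a category is \emph{cosifted} if it is non-empty and the category of spans between any two objects is connected.

\begin{prop}\label{none}
Let $\V=\bo{Set}$, and let $\Psi$ be a class of small categories, each of which is cosifted or has a single object. If $\Psi$ has a companion then, for every $\J\in\Psi$, the identity functor of $\J$ admits a cone.
\end{prop}

\begin{proof}
Form $\B=\J^{(\mathrm{Ord})}$, and let $D\colon\mathcal I\to\B$ with $\mathcal I\in\Psi$. Arrows of $\B$ never lower the level, and those that preserve it are identities. If $\mathcal I$ has one object, $D$ is therefore constant. If $\mathcal I$ is cosifted, choose $i$ with $Di$ of least level. The projection $\mathcal I/i\to\mathcal I$ is initial, and $D$ is constant on the connected category $\mathcal I/i$. In both cases the colimit of the corresponding representables is representable.

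So $\X$ consists of the representables, and $(\dagger)$ holds. By Proposition~\ref{necessary}, $\Delta1$ is a retract of some $\J(j,-)$. A map $\Delta1\to\J(j,-)$ is a cone over the identity.
\end{proof}

\begin{es}
There is no such cone for $\omega\op$, for the free coreflexive pair, or for a non-trivial group. So none of the following has a companion: limits of towers, cofiltered limits, coreflexive equalizers, cosifted limits, and fixed points for the actions of a non-trivial group.
\end{es}

\begin{es}
Let $\V=\bo{Cat}$ and let $\Psi$ consist of the weight $N$ for Eilenberg--Moore objects. Every monad in $\B$ is an identity monad, so again $\X$ consists of the representables. If there were a companion, $N$ would be a retract of the representable weight. The category of algebras of any monad on a small category would then be a strict retract of that category. This fails for the monad $\mathbb Z/2\times-$ on a skeleton of finite sets, whose category of algebras is not skeletal.
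\end{es}

\subsection{Proper classes and other bases}
We finish by showing that neither hypothesis of Theorem~\ref{classification} can be dropped.

\begin{prop}
For $\V=\bo{Set}$ there is a proper class of weights with direct domains that has no companion.
\end{prop}

\begin{proof}
For each infinite regular $\kappa$, let $\J_\kappa$ have objects $o$, $v$, and $r_\xi$ for $\xi<\kappa$. Its non-identity arrows are
\[ p_\xi\colon r_\xi\to v,\qquad s_{\xi\eta}\colon o\to r_\xi\quad(\xi\leq\eta<\kappa),\qquad w_\eta\colon o\to v\quad(\eta<\kappa), \]
with $p_\xi s_{\xi\eta}=w_\eta$. It is direct. Let $N_\kappa$ send $o$ to $\emptyset$ and the other objects to $1$. An $N_\kappa$-limit is thus the wide pullback of the images of the $p_\xi$. Let $\Psi$ consist of all the $N_\kappa$.

Let $\A$ be the category of non-empty compact Hausdorff spaces. In a diagram $\J_\kappa\to\A$, the images of the maps $p_\xi$ are closed. Any finitely many of them contain the image of $w_\eta$ for large $\eta$. By compactness the wide pullback is non-empty, so $\A$ is $\Psi$-complete. Non-empty diagrams in $\A$ have colimits, and $\Delta1$ is the coequalizer of $\A(2,-)\rightrightarrows\A(1,-)$. So $\A$ is virtually cocomplete. The functor $\Delta1$ is small and continuous, but not representable.

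A companion $\mt C$ would give $H\colon\Cc\to\A$ and $M$ with $\wH A\in\mt C_M$ and $M*\wH A=1$ for all $A$. Take $\kappa$ larger than the cardinality of each $Hc$, and give ordinal intervals the order topology. Let $f_\xi\colon[\xi,\kappa]\to[0,\kappa]$ send $\kappa$ to $\xi$ and fix the other points. It is not continuous. However, the image of any continuous map $Hc\to[\xi,\kappa]$ lies in $[\xi,\delta]\cup\{\kappa\}$ for some $\delta<\kappa$, and $f_\xi$ is continuous there. So $f_\xi$ induces a map $\wH[\xi,\kappa]\to\wH[0,\kappa]$.

Together with the points $\eta$, these maps define $X\colon\J_\kappa\to\mt C_M$ with $Xo=\wH1$, $Xr_\xi=\wH[\xi,\kappa]$, and $Xv=\wH[0,\kappa]$. The images $[\xi,\kappa)$ of the $f_\xi$ have empty intersection and each $Hc$ is non-empty, so $\{N_\kappa,X\}$ is the empty presheaf. Then $M*\{N_\kappa,X\}=\emptyset$ whereas $\{N_\kappa,M*X\}=1$, contradicting (I).
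\end{proof}

\begin{prop}
Let $\V$ be the cartesian closed category of $\mathbb Z/2$-sets. Then equalizers have no companion.
\end{prop}

\begin{proof}
Let $\Gamma_\xi=(\mathbb Z/2)^{[0,\xi]}$, and let $e_\xi$ be the characteristic function of $\{\xi\}$. Define a $\V$-category $\A$ whose objects are the ordinals. For $\xi<\eta$ put $\A(\xi,\eta)=\Gamma_\xi$, with the generator of $\mathbb Z/2$ acting by adding $e_\xi$. Put $\A(\xi,\xi)=1$, and let the other homs be empty. For $\xi<\eta<\zeta$, the composite of $x\in\A(\xi,\eta)$ and $y\in\A(\eta,\zeta)$ is $x+y|_{[0,\xi]}$. This is equivariant because $e_\eta|_{[0,\xi]}=0$. Only the identities are fixed by the action, so $\A_0$ is discrete and $\A$ has equalizers.

The forgetful functor $\V\to\bo{Set}$ is conservative and preserves limits, colimits, and exponentials. So weighted limits and left Kan extensions can be computed after forgetting the actions. Let $Q$ be a small limit of representables $\A(\xi,-)$ with all $\xi<\sigma$, and let $\theta>\sigma$ be a limit ordinal. After forgetting the actions, $Q$ inverts the arrows $0\colon\xi\to\eta$ for $\sigma\leq\xi<\eta$. For $\eta\geq\theta$, the restriction of $\A(-,\eta)$ to $\theta$ is the colimit along these arrows of the $\A(-,\xi)$ with $\sigma\leq\xi<\theta$. So $Q$ is left Kan extended from $\theta$. Thus $\A$ is virtually cocomplete, and in particular $\Delta1$ is small. It preserves equalizers and is not representable.

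A companion $\mt C$ would again give $H\colon\Cc\to\A$ and $M$ with $\wH\eta\in\mt C_M$ and $M*\wH\eta=1$ for all $\eta$. For $\eta$ above the image of $H$, adding $e_0$ is a $\V$-natural automorphism of $\wH\eta$ without fixed points. Its equalizer with the identity is the empty presheaf, and $M*-$ does not preserve this equalizer. This contradicts (I).
\end{proof}

\end{document}
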